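\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\newtheorem*{thmF}{Theorem F}
\newtheorem*{repetition}{Repetition Lemma}
\newtheorem*{density}{Density Lemma}
\newtheorem*{overlap}{Overlap Lemma}
\newtheorem*{packing}{Packing Corollary}
\newtheorem*{orbits}{Finite Orbit Lemma}
\newtheorem*{shadowing}{Shadowing Lemma}
\newtheorem*{quasigeodesic}{Quasigeodesic Lemma}
\newtheorem*{width}{Width Lemma}
\newtheorem*{linelemma}{Line Lemma}

\newcommand{\Z}{\mathbf Z}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\Zen}{\mathcal Z}
\newcommand{\Cen}{\mathcal C}
\newcommand{\ov}{\overline}

\title{Quotients of automatic groups by amenable normal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

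\begin{document}

\begin{abstract}
We show that the quotient of an automatic group by an amenable normal subgroup is automatic, and that the subgroup is finitely generated, unless the quotient has linear divergence. The proof uses the action of the group on a compact space of limits of its normal forms. As an application, if $G$ is automatic and $G$ modulo its center does not have linear divergence, then every central quotient of $G$ is automatic.
\end{abstract}

\maketitle

The class of automatic groups is closed under direct products, and under passage to subgroups and overgroups of finite index \cite{E}. Much less is known about quotients. Mosher proved that $G/C$ is biautomatic whenever $G$ is biautomatic and $C$ is central, and he deduced that biautomaticity passes to direct factors \cite{M}. Neumann and Reeves went on to treat biautomatic extensions whose kernel is finitely generated, abelian and virtually central. They left open the corresponding question for automatic groups \cite[theorem A and remark 2.8]{NR}. It is also unknown whether a direct factor of an automatic group must be automatic \cite{BS}.

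Mosher's argument rests on the rationality of centralizers \cite{GS}, and this fails for automatic structures. For example, let $a$ be a basis element of a free group $F$ and let $z$ generate $\Z$. The words $(az)^nw$, with $n\in\Z$ and $w$ reduced, form an automatic structure on $F\times\Z$ in which the normal forms of central elements travel arbitrarily far from the center.

We weaken ``biautomatic'' to ``automatic'' and ``central'' to ``amenable and normal'', at the price of a geometric condition on the quotient. A finitely generated group is \emph{wide} if none of its asymptotic cones has a cut point \cite{DS}. This is a quasi-isometry invariant, equivalent to linear divergence \cite[proposition 1.1]{DMS}. A group containing a Morse quasigeodesic is not wide, so no acylindrically hyperbolic group is wide \cite{DMS,S}. There are also groups which are not wide and have no Morse quasigeodesic \cite{OOS}.

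\begin{thmA}
Let $G$ be an automatic group and let $N$ be an amenable normal subgroup. If $G/N$ is not wide, then $G/N$ is automatic and $N$ is finitely generated.
\end{thmA}

No assumption is made about the position of $N$ relative to the automatic structure, or about the action of $G$ on $N$. Amenability cannot be replaced by finite generation: every finitely presented group is the quotient of a word hyperbolic group by a finitely generated normal subgroup \cite{R}, and $BS(1,2)*\Z$ is neither wide nor automatic.

Our first application is to the direct factor problem.

\begin{thmB}
If $H\times A$ is automatic, $A$ is amenable, and $H$ is not wide, then $H$ is automatic.
\end{thmB}

\begin{proof}
Apply theorem A with $N=A$.
\end{proof}

Next comes the automatic counterpart of Mosher's theorem. Here the groups $G/C$ are themselves allowed to be wide.

\begin{thmC}
Let $G$ be an automatic group with center $\Zen G$, and suppose that $G/\Zen G$ is not wide. Then $\Zen G$ is finitely generated, and $G/C$ is automatic for every subgroup $C$ of $\Zen G$.
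\end{thmC}

Gersten and Short ask whether abelian subgroups of biautomatic groups are finitely generated \cite{GS}, and Roman'kov shows that soluble biautomatic groups are virtually abelian \cite{Ro}. For normal subgroups we obtain:

\begin{thmD}
Let $G$ be biautomatic and let $N$ be an amenable normal subgroup with $G/N$ not wide. Then $N$ is finitely generated and virtually abelian, and $G/N$ has a biautomatic subgroup of finite index.
\end{thmD}

Theorem D is proved together with theorem A, and theorem C at the end of the paper.

One would like to know that every central quotient of an automatic group is automatic. We neither prove nor disprove this. When $G/\Zen G$ is wide we have only the special case in theorem F below, and we do not recover Mosher's theorem.

\subsection*{Proof of theorems A and D}

We reduce both theorems to two statements about an automatic structure with uniqueness. The \emph{depth} of such a structure is the largest number of strongly connected components of its word acceptor that a single path can meet; precise conventions are in the next section. A loop in the word acceptor is \emph{virtually central} if the element it represents has a centralizer of finite index. We write $\Cen_S$ for the centralizer of $S$ in $G$.

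\begin{thmE}
Let $G$ be an infinite group having an automatic structure with uniqueness, let $N$ be an amenable normal subgroup, and let $H=G/N$. Then at least one of the following holds.
\begin{enumerate}
\item The word acceptor has a virtually central loop.
\item $H$ is infinite and wide.
\item $H$ is infinite and automatic, and $N$ has a finitely generated subgroup $N_0$ of finite index such that $N_0\,\Cen_{N_0}$ has finite index in $G$.
\end{enumerate}
\end{thmE}

\begin{thmF}
Let $L$ be an automatic structure with uniqueness on $G$, having a virtually central loop that represents $z$. Then there are a subgroup $G_1$ of finite index, and a conjugate $z_1$ of a positive power of $z$ lying in the center of $G_1$, such that $G_1/\langle z_1\rangle$ has an automatic structure with uniqueness of smaller depth.

If $z$ is central, we may take $G_1=G$ and take the new structure to be a sublanguage $L'\subset L$, in such a way that words of $L'$ with adjacent values in $G/\langle z_1\rangle$ have values a uniformly bounded distance apart in $G$.
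\end{thmF}

\begin{proof}[Proof of theorem A]
We use induction on depth. Since $H=G/N$ is not wide it is infinite, and we are in case (1) or case (3) of theorem E. In case (3) there is nothing more to prove, so let $z$ be represented by a virtually central loop.

A finitely generated group with a central element of infinite order is wide or virtually cyclic \cite[\S6]{DS}. Hence if $z$ has infinite order in $H$, then $H$ is virtually cyclic, and so automatic. In this case $N\cap\Cen_z$ embeds with finite index in $\Cen_z/\langle z\rangle$, so $N$ is finitely generated.

Otherwise we may iterate the loop so that $z\in N$. Take $G_1$ and $z_1$ from theorem F, and apply the inductive hypothesis to the subgroup $(N\cap G_1)/\langle z_1\rangle$ of $G_1/\langle z_1\rangle$. It shows that $N\cap G_1$ is finitely generated and that the image of $G_1$ in $H$ is automatic. These groups have finite index in $N$ and $H$.
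\end{proof}

\begin{proof}[Proof of theorem D]
If theorem E is applied with $N=G$, only case (1) can occur. By theorem F and induction on depth, an amenable automatic group is therefore virtually polycyclic.

We show that $N$ is virtually polycyclic by following the induction in the previous proof. If $H$ is virtually cyclic then $G$ is amenable, and we are done. The inductive step is available because $G_1/\langle z_1\rangle$ is biautomatic by Mosher's theorem. In case (3), let $C=\Cen_{N_0}$ and $C'=\Cen_C$. In a biautomatic group the centralizer of a finitely generated subgroup is biautomatic \cite{GS}, so first $C$ and then $C'$ is biautomatic. Now $C'$ contains $N_0$, and its finite index subgroup $C'\cap N_0C=N_0\,\Zen C$ is amenable. Hence $C'$ is virtually polycyclic, and so is $N$.

Polycyclic subgroups of biautomatic groups are virtually abelian \cite[theorem 6.15]{GS}. Thus $N$ has a characteristic subgroup $A\cong\Z^n$ of finite index. The same theorem, applied to $A\langle g\rangle$, shows that each $g\in G$ acts on $A$ with finite order. Torsion subgroups of $GL_n(\Z)$ are finite, so $\Cen_A$ has finite index in $G$. By \cite{M}, the group $\Cen_A/A$ and its quotient by the finite normal subgroup $(N\cap\Cen_A)/A$ are biautomatic. The latter has finite index in $G/N$.
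\end{proof}

It remains to prove theorems F, E and C, which we do in that order.

\subsection*{Review of automatic groups}

Let $\A$ be a finite alphabet mapping to a generating set of $G$. A word $w$ has length $|w|$, value $\ov w\in G$, and prefixes $w(i)$, where $w(i)=w$ for $i\ge |w|$. We write $|g|$ for word length with respect to $\A^{\pm1}$, and $d(g,h)=|g^{-1}h|$. A quotient of $G$ is given the metric defined by the same alphabet.

An \emph{automatic structure} is a regular language $L\subset\A^*$ mapping onto $G$ and having the \emph{fellow traveller property}: the distances $d(\ov{u(i)},\ov{v(i)})$ are uniformly bounded over all $i$ and all $u,v\in L$ with $d(\ov u,\ov v)\le1$ \cite[theorem 2.3.5]{E}. Automatic groups are finitely presented, and finitely generated virtually abelian groups are automatic \cite{E}. Every automatic structure contains one \emph{with uniqueness}, that is, one mapping bijectively to $G$ \cite[theorem 2.5.1]{E}. For such a structure, \cite[lemma 2.3.9]{E} gives a constant $K_0$ such that for all $u,v\in L$ and all $i$,
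\begin{equation}\label{ft}
\bigl||u|-|v|\bigr|\le K_0\,d(\ov u,\ov v),\qquad d(\ov{u(i)},\ov{v(i)})\le K_0\,d(\ov u,\ov v).
\end{equation}

Fix a structure with uniqueness $L$ and a deterministic word acceptor $M$, from which we delete every state that lies on no accepted path. Paths are directed, and the value of a path is the value of its label. Since every path extends to an accepted path, we have:
\begin{itemize}
\item[(U)] Two paths with the same initial state, terminal state and value are equal.
\end{itemize}

A \emph{loop} is a nonempty closed path. By (U) its value has infinite order. A \emph{component} of a finite directed graph is a maximal strongly connected subgraph with at least one edge. The \emph{depth} of $M$ is the largest number of components met by a path.

If a component is not a simple cycle, then at each of its vertices there are loops $\delta,\delta'$, neither a prefix of the other. No loop commutes with both as a path. Moreover $\delta\delta'$ and $\delta'\delta$ are distinct, so there are at least $2^n$ loops of length $n|\delta\delta'|$ at that vertex.

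\begin{repetition}
For each $r$ there is an $n$ with the following property. If $u,v$ are accepted paths with $d(\ov u,\ov v)\le r$, and $u$ contains $\gamma^n$ for a loop $\gamma$, then $v$ contains a loop representing a conjugate of a positive power of $\ov\gamma$.
\end{repetition}

\begin{proof}
Of the $n+1$ times $i$ at which these copies of $\gamma$ begin or end, all but at most $K_0r$ satisfy $i\le|v|$. At each such time record the state of $v$ and the difference $g=\ov{u(i)}^{\,-1}\ov{v(i)}$, which has length at most $K_0r$. If $n$ is large, two records agree. Between them $v$ traverses a loop of value $g^{-1}\ov\gamma^{\,k}g$ with $k>0$.
\end{proof}

\subsection*{Deleting a central loop}

The proof of theorem F adapts the construction of \cite{M}; its first observations are those of \cite[Simplicity lemma]{M} and \cite[lemma 3.1]{NS}. When a single loop represents a central element, no two-sided hypothesis is needed.

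\begin{proof}[Proof of theorem F]
Suppose first that $z$ is central. Call a component a \emph{$z$-cycle} if it contains a loop representing a positive power of $z$. By (U), such a loop commutes as a path with every loop at the same state, so a $z$-cycle is a simple cycle. After replacing $z$ by a power, we may assume that each $z$-cycle $C$ has an iterate, of length $\ell_C$ say, which represents $z$ from every base point. No path meets two different $z$-cycles, because inserting this iterate at one or at the other would violate (U).

Let $L'$ consist of the accepted paths which meet a $z$-cycle $C$ and make fewer than $\ell_C$ steps in it. For $u\in L'$ and $j\ge0$, the normal form of $\ov uz^j$ is obtained by inserting $j\ell_C$ steps around $C$. It follows that $L'$ injects into $G/\langle z\rangle$.

Let $u\in L'$ and $a\in\A^{\pm1}$, and take $n$ from the Repetition lemma with $r=1$. The normal form of $\ov uz^na$ meets a $z$-cycle. Therefore $\ov ua=\ov vz^j$ for some $v\in L'$ and some $j\ge-n$. As $L'$ is nonempty, this shows that it maps onto $G/\langle z\rangle$. The same argument applied to $v$ and $a^{-1}$, together with injectivity, gives $-j\ge-n$. So $d(\ov u,\ov v)$ is bounded, and $u,v$ fellow travel.

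To accept $L'$, take two copies of each state outside the $z$-cycles, recording whether a $z$-cycle has been met. Take $\ell_C$ copies of each state of a $z$-cycle $C$, counting the steps made in $C$. The latter copies lie on no loops. Each accepted path of the new automaton meets one component fewer than its image in $M$, so the depth has dropped.

In general, choose a normal subgroup $G_1$ of finite index centralizing $z$, and iterate the given loop $\gamma$ so that $z\in G_1$. All conjugates of $z$ are then central in $G_1$. Choose representatives $\sigma(c)$ for the cosets $c\in G/G_1$, with $\sigma(1)=1$. Form an automaton $M_1$ with states $(t,c)$. For each edge of $M$ from $t$ to $t'$ labelled $a$, it has an edge from $(t,c)$ to $(t',ca)$, labelled by a letter $(c,a)$ of value $\sigma(c)\,a\,\sigma(ca)^{-1}$. Its start and accept states are those of $M$ paired with $c=1$, and we again delete the states on no accepted path. This gives an automatic structure with uniqueness on $G_1$, whose paths stay boundedly close to the corresponding paths of $L$.

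A path within a component of $M$ can be completed to a loop, and an iterate of this loop lifts to a loop of $M_1$. So each lift of the path lies in one component, and $M_1$ has depth at most that of $M$. Finally, choose an accepted path $p\gamma e$. The elements $\ov{p\gamma^ne}$ and $\ov p\,z^n\,\ov p^{\,-1}\in G_1$ are at a distance independent of $n$. For large $n$, the Repetition lemma gives a loop in the normal form of the latter, representing a conjugate of a positive power of $z$. This loop lifts to $M_1$, and the central case applies.
\end{proof}

\subsection*{Limits of normal forms}

From here on, $G$, $N$ and $H$ are as in theorem E, and $\pi\colon G\to H$ is the quotient map. For a path $w$ we abbreviate $\pi(\ov w)$ to $\pi(w)$.

For $x\in G$ and a state $t$, let $p(x,t)$ be the path from the start state to $t$ with value $x$, if there is one. It is unique by (U). Take a sequence $y_i\in G$ with $|y_i|\to\infty$. After passing to a subsequence, each pair $(x,t)$ behaves in one of two ways. Either $p(y_ix,t)$ is undefined for all large $i$; or it is defined for all large $i$, and for each $k$ its last $k$ edges are eventually constant. In the second case we say that $(x,t)$ is \emph{marked}. The limit is then a left infinite path of $M$ ending at $t$, called the \emph{past} of $(x,t)$. The collection of marked pairs with their pasts is called a \emph{field}.

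By a diagonal argument, the fields form a nonempty compact metrizable space $\Omega$. Its topology is generated by the following clopen sets and their complements: the fields in which a given pair is marked, with past ending in a given finite path. The group $G$ acts on $\Omega$ by homeomorphisms, $(gx,t)$ being marked in $g\rho$ exactly when $(x,t)$ is marked in $\rho$, with the same past.

We often suppress the state and speak of a \emph{marked point} $x$. Its past can be drawn in the Cayley graph so as to end at $x$, and $x[k]$ denotes the vertex $k$ steps before the end. There is a constant $K\ge1$ such that every field has the following properties.
\begin{itemize}
\item[(F1)] Every element of $G$ is marked with some state.
\item[(F2)] Let $w$ be a path from $t$ to $t'$. Then $(x,t)$ is marked with past $\xi$ if and only if $(x\ov w,t')$ is marked with past $\xi w$.
\item[(F3)] Any two marked points satisfy $d(x[k],x'[k])\le K(d(x,x')+1)$ for all $k\ge0$.
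\end{itemize}
The first two follow from the definition and (U). For (F3), extend $p(y_ix,t)$ and $p(y_ix',t')$ by paths of bounded length to accepted paths, and use both parts of \eqref{ft}.

Fix a minimal nonempty closed $G$-invariant subset $\Omega_0\subset\Omega$.

\begin{density}
There are a component $D$ of $M$, a state $s\in D$ and a constant $r_0$ such that, in each field of $\Omega_0$, every element of $G$ is within $r_0$ of some $x$ for which $(x,s)$ is marked and has its whole past in $D$.
\end{density}

\begin{proof}
Let $Y(x,t)$ be the closed set of fields in $\Omega_0$ for which $(x,t)$ is marked, with its whole past in one component. Sufficiently far back, a left infinite path stays in one component. So by (F1) and (F2), the countably many sets $Y(x,t)=xY(1,t)$ cover $\Omega_0$. By Baire's theorem, some $Y(1,s)$ has nonempty interior. By minimality and compactness, finitely many translates $Y(b,s)$ cover $\Omega_0$. Given $\rho\in\Omega_0$ and $g\in G$, choose one containing $g^{-1}\rho$ and put $x=gb$.
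\end{proof}

Suppose that $D$ is a simple cycle, and let $\gamma$ be the loop at $s$ going once around it. If $x,x'$ are two of the points supplied by the lemma in one field, then (F3) bounds the elements $\ov\gamma^{\,k}x^{-1}x'\,\ov\gamma^{\,-k}$ for $k\ge0$. Thus $x^{-1}x'$ commutes with a positive power of $\ov\gamma$. The elements which commute with some positive power of $\ov\gamma$ form a subgroup. We have just seen that it is $r_0$-dense, so it has finite index and is finitely generated. Hence it centralizes a single positive power of $\ov\gamma$, and we are in case (1) of theorem E.

\emph{We assume from now on that $D$ is not a simple cycle.}

\subsection*{Consequences of amenability}

Amenability enters only through the next lemma. We play an invariant measure against the freedom, given by (F2), to prescribe the end of a past. This is in the spirit of the proof that amenable normal subgroups act trivially on Furstenberg boundaries \cite{F}.

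\begin{overlap}
There is an integer $m$ with the following property. If $x_0,\dots,x_m$ lie in one coset of $N$, then there are $i\ne j$ and a field of $\Omega_0$ in which both $(x_i,s)$ and $(x_j,s)$ are marked.
\end{overlap}

\begin{proof}
Let $U(x)$ be the set of fields of $\Omega_0$ in which $(x,s)$ is marked, and let $\mu$ be an $N$-invariant Borel probability measure on $\Omega_0$. The sets $U(x)$ cover $\Omega_0$, so some $U(b)$ has positive measure. Choose $m$ with $(m+1)\mu(U(b))>1$. Since $N$ is normal, $x_i=x_0b^{-1}n_ib$ with $n_i\in N$. Two of the sets $n_iU(b)$ must meet, and $U(x_i)=x_0b^{-1}n_iU(b)$.
\end{proof}

\begin{packing}
There are at most $m$ paths in $D$ with given length, initial state, terminal state, and value in $H$.
\end{packing}

\begin{proof}
Let $w_0,\dots,w_m$ be such paths. By attaching fixed paths at both ends, we may assume that they begin and end at $s$. Apply the lemma to $x_i=\ov w_i^{\,-1}$. In the resulting field the past of $(1,s)$ ends in both $w_i$ and $w_j$, so these are equal.
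\end{proof}

Let $\Gamma<G$ be generated by the values of the loops at $s$. For each state $t\in D$ let $u_t\in G$ be the value of a fixed path from $s$ to $t$, with $u_s=1$. By closing up with a path from $t'$ to $s$, we see that
\begin{equation}\label{gamma}
u_t\,\ov w\,u_{t'}^{-1}\in\Gamma\quad\text{for every path $w$ in $D$ from $t$ to $t'$.}
\end{equation}
The elements \eqref{gamma} with $|w|=1$ generate $\Gamma$, so $\Gamma$ is finitely generated.

\begin{orbits}
There is a normal subgroup $N_0$ of finite index in $N$, normalized by $\Gamma$, each of whose elements has only finitely many $\Gamma$-conjugates.
\end{orbits}

\begin{proof}
The elements of $N$ with finitely many $\Gamma$-conjugates form a subgroup $N_*$ normalized by $\Gamma$. We show that it has index at most $m$; then $N_0$ can be its normal core in $N$.

A finite set which is mapped into itself by each conjugation $g\mapsto\ov v\,g\,\ov v^{\,-1}$, for $v$ a loop at $s$, is $\Gamma$-invariant. So for $n\in N\setminus N_*$, the elements $\ov v\,n\,\ov v^{\,-1}$ have unbounded length.

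Suppose that $n_0,\dots,n_m\in N$ lie in distinct left cosets of $N_*$, and put $R=K(\max d(n_i,n_j)+1)$. Start with the empty path $w$ at $s$, and treat the pairs $i\ne j$ in turn. Since $\ov w\,n_i^{-1}n_j\,\ov w^{\,-1}\notin N_*$, we can attach a loop to the front of $w$ so that this element becomes longer than $R$. At the end we have a loop $w$ which has, for each pair $i\neq j$, a suffix $v$ satisfying
\[
d(n_i\ov v^{\,-1},n_j\ov v^{\,-1})=|\ov v\,n_i^{-1}n_j\,\ov v^{\,-1}|>R .
\]
Apply the Overlap lemma to the points $n_i\ov w^{\,-1}$. In some field, two of the pairs $(n_i,s)$ are marked with pasts ending in $w$. This contradicts (F3).
\end{proof}

Call a field of $\Omega_0$ \emph{recurrent} if it lies in a minimal closed $N$-invariant set. Recurrent fields exist. As $N$ is normal, their $G$-translates are recurrent.

\begin{shadowing}
Let $(x,t)$ be marked in a recurrent field $\rho$, with $t\in D$. There is a constant $C$ with the following property. If $w$ is a path in $D$ starting at $t$, and $y\in G$ satisfies $\pi(y)=\pi(x\ov w)$, then $\rho$ has a marked point $y'$ with
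\[
\pi(y')=\pi(y),\qquad d(y,y')\le C,
\]
whose past ends in $w$.
\end{shadowing}

\begin{proof}
For each state $t'\in D$ put $N_{t'}=u_{t'}^{-1}N_0u_{t'}$, a normal subgroup of finite index in $N$. Choose a finite set $F\subset N$ with $N=N_{t'}F$ for all $t'$. By \eqref{gamma}, a path $w$ in $D$ from $t$ to $t'$ satisfies $\ov w^{\,-1}N_t\ov w=N_{t'}$. Also, for fixed $b\in N_t$, the element $\ov w^{\,-1}b\,\ov w$ takes only finitely many values as $w$ varies.

A minimal closed $N$-invariant set is the union of the finitely many $N$-translates of any minimal closed $N_t$-invariant subset. Hence $x^{-1}\rho$ lies in a minimal closed $N_t$-invariant set $Y$. This set meets the open set $V$ of fields in which $(1,t)$ is marked, so $Y\subset BV$ for some finite $B\subset N_t$. Applying this to $n^{-1}x^{-1}\rho$, we find that for each $n\in N_t$ there is $b\in B$ such that $(xnb,t)$ is marked in $\rho$.

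Now write $y=xn\ov wf$ with $n\in N_t$ and $f\in F$. Choose $b$ as above and put $y'=xnb\,\ov w$. By (F2) this point is marked with past ending in $w$. The distance $d(y,y')=|f^{-1}\ov w^{\,-1}b\,\ov w|$ is bounded independently of $w$ and $y$.
\end{proof}

Fix a recurrent field $\rho_0$ in which $(1,s)$ is marked, and let $C_0$ be the constant of the Shadowing lemma for this pair.

\begin{quasigeodesic}
There is a constant $Q$ such that $|w|\le Q(|\pi(w)|+1)$ for every path $w$ in $D$. In particular, $H$ is infinite.
\end{quasigeodesic}

\begin{proof}
Since $D$ is not a simple cycle, there is an $\ell_0$ such that at least $2^n$ loops at $s$ have length $n\ell_0$. By the Packing corollary they take at least $2^n/m$ values in $H$. Balls in $H$ grow at most exponentially. So for some $\epsilon>0$, there are arbitrarily long loops $\xi$ at $s$ with $|\pi(\xi)|\ge\epsilon|\xi|$.

It suffices to prove the lemma for a loop $w$ at $s$. Let $r=|\pi(w)|$, and let $\beta(i)$ be the value in $H$ of the first $i$ edges of $\xi w$. In $\rho_0$ the point $\ov\xi$ is marked with past ending in $\xi$. There is an element $y$ at distance $r$ from $\ov\xi$ with $\pi(y)=\pi(\xi w)$. The Shadowing lemma gives a marked point within $C_0$ of $y$, with the same image in $H$, whose past ends in $\xi w$. By (F3),
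\[
d(\beta(i),\beta(i+|w|))\le R=K(r+C_0+1)\qquad\text{for }0\le i\le|\xi|.
\]
Hence $\epsilon|\xi|\le R|\xi|/|w|+|w|$. Letting $|\xi|\to\infty$ gives $|w|\le R/\epsilon$.
\end{proof}

\subsection*{Thin loops and wide quotients}

We now separate cases (2) and (3) of theorem E. The model is the distinction, in nonpositive curvature, between axes that bound a flat half-plane and axes that do not \cite{B}.

Let $\gamma$ be a loop at $s$, of length $\ell$, and put $c=\pi(\gamma)$. Draw the path $\cdots\gamma\gamma\gamma\cdots$ in $H$ with a copy of $\gamma$ starting at the identity at time $0$. This is the \emph{axis} $\alpha\colon\Z\to H$; it satisfies $\alpha(i+\ell)=c\,\alpha(i)$.

Let $\Omega_\gamma$ be the set of fields in $\Omega_0$ with the following property. Whenever $\pi(y)=\alpha(i)$, there is a marked point $y'$ with $\pi(y')=\alpha(i)$ and $d(y,y')\le C_0$, whose past is the part of $\cdots\gamma\gamma\gamma\cdots$ before time $i$. This set is $N$-invariant. It is closed, because each $y$ has finitely many candidates for $y'$. By the Shadowing lemma it contains every limit point of the sequence $\ov\gamma^{\,-j}\rho_0$ as $j\to\infty$. So it contains a recurrent field, and we fix one, $\rho_\gamma$.

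By (F3), every marked point $x$ of $\rho_\gamma$ satisfies
\begin{equation}\label{parallel}
d(\pi(x[k]),\alpha(i-k))\le K\bigl(d(\pi(x),\alpha(i))+C_0+1\bigr)\qquad\text{for all }i\in\Z,\ k\ge0.
\end{equation}
Note that $K$ and $C_0$ do not depend on $\gamma$. Define the integer
\[
f(x)=\liminf_{k\to\infty}d\bigl(\pi(x[k]),\alpha(\Z)\bigr).
\]
We say that $\gamma$ is \emph{thin} if $f$ is bounded on the marked points of $\rho_\gamma$.

\begin{width}
If no loop at $s$ is thin, then $H$ is wide.
\end{width}

\begin{proof}
Put $K_1=K(2K+C_0+2)$. We first show that for each finite path $\beta$ of $D$, drawn in $H$, and each integer $R\ge1$, there is a path $\beta'$ in the Cayley graph of $H$ with
\begin{equation}\label{strip}
d(\beta'(i),\beta(i))\le K_1R,\qquad d(\beta'(i),\beta(j))>R\qquad\text{for all }i,j.
\end{equation}

Choose a loop $\gamma$ at $s$ containing $\beta$, and work in $\rho_\gamma$. The function $f$ takes the value $0$ and is unbounded. By (F3) it differs by at most $2K$ on marked points at distance at most $1$. So by (F1), some marked point $x$ has $R<f(x)\le R+2K$. Sufficiently far back, the projected past of $x$ stays more than $R$ from the axis. It also has a vertex within $R+2K$ of the axis, and by \eqref{parallel} everything before that vertex runs in step with the axis at distance at most $K_1R$. Translates of $\beta$ occur arbitrarily far back along the axis, so \eqref{strip} follows.

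Now let $a,b,o\in H$ with $d(o,a),d(o,b)>(2K_1+1)R+r_0$, and put $S=d(o,a)+d(o,b)$. We join $a$ to $b$ outside the ball of radius $R$ about $o$, by a path of length at most a fixed multiple of $S$.

In any field of $\Omega_0$, the Density lemma gives marked points $x,x'$ with pasts in $D$, such that $\pi(x),\pi(x')$ are within $r_0$ of $a,b$, and $d(x,x')\le S+2r_0$. Their pasts stay within $S'=K(S+2r_0+1)$ of each other. By the Quasigeodesic lemma, there is a $T$ bounded by a fixed multiple of $S$ with $d(o,\pi(x[T]))>S+S'$. Go from $a$ to $\pi(x)$ by a geodesic, back along the past to $\pi(x[T])$, across by a geodesic to $\pi(x'[T])$, forward to $\pi(x')$, and on to $b$ by a geodesic.

The three geodesics stay more than $(2K_1+1)R$ from $o$. If either of the two remaining segments meets the ball, replace it by the path given by \eqref{strip} for $2R$, attached by geodesics at its ends. The new segment misses the ball, since it is more than $2R$ from the old one. So do the attaching geodesics, which have length at most $2K_1R$. This is the required path.

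Given points $a,b\ne o$ of an asymptotic cone, apply this construction to representing sequences, with $R$ a small fixed fraction of the scale. The limit is a path from $a$ to $b$ avoiding $o$. So the cone has no cut point.
\end{proof}

\subsection*{An automatic structure for $G/N=H$}

To finish theorem E, we assume that $\gamma$ is thin and establish case (3). We work in the field $\rho_\gamma$.

A \emph{track} is a past which lies entirely in $D$, drawn in $H$ by means of $\pi$. It consists of a sequence of edges of $D$ together with a sequence of vertices of $H$. We write $\tau[k]$ for the vertex $k$ steps before the end of $\tau$. By (F2), tracks remain tracks when they are shortened, or extended by paths in $D$. By thinness and \eqref{parallel}, there is a constant $W$ such that every track, sufficiently far back, runs in step with the axis at distance at most $W$.

A \emph{line} is a path in $D$ indexed by $\Z$ and drawn in $H$. We write $\lambda(i)$ for the vertex of a line $\lambda$ at time $i$.

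\begin{linelemma}
There are a finite set $\LL$ of lines and an integer $p\ge1$ with the following properties. Each $\lambda\in\LL$ has an edge sequence of period $p\ell$, and
\[
\lambda(i+p\ell)=c^p\lambda(i),\qquad d(\lambda(i),\alpha(i))\le W\qquad\text{for all }i.
\]
The tracks are exactly the paths which follow some $\lambda\in\LL$ up to some time, and then follow a finite path in $D$.
\end{linelemma}

\begin{proof}
Put $a_i=\alpha(i)^{-1}\alpha(i+1)$, which depends only on $i$ modulo $\ell$. Form a finite graph $\Delta$ with vertices $(t,h,i)$, where $t\in D$, $h\in H$, $|h|\le W$ and $i\in\Z/\ell$. An edge of $D$ from $t$ to $t'$ labelled $a$ gives an edge from $(t,h,i)$ to $(t',a_i^{-1}h\pi(a),i+1)$, whenever the latter is a vertex. Paths of $\Delta$ describe the paths of $D$ that run in step with the axis at distance at most $W$, the position at time $i$ being $\alpha(i)h$.

All loops of length $k\ell$ at $(t,h,i)$ have the same value in $H$, namely $(\alpha(i)h)^{-1}c^k\alpha(i)h$. Distinct ones project to distinct loops of $D$. By the Packing corollary there are at most $m$ of them, so every component of $\Delta$ is a simple cycle.

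A cycle of $\Delta$, together with a choice of its vertex at time $0$, determines a line. This gives finitely many lines, and they have the stated properties if $p\ell$ is a common multiple of the lengths of the cycles. Sufficiently far back, each track follows one of them. Let $\LL$ consist of those which are followed in this way by some track. The last assertion holds because tracks can be shortened and extended.
\end{proof}

Replace $\ell$ and $c$ by $p\ell$ and $c^p$, leaving the axis and the field unchanged. The lemma shows that the set of tracks is invariant under translation by $c^{\pm1}$.

Write $(\lambda,i,q)$ for the track that follows $\lambda$ up to time $i$ and then follows $q$. We require that $q$ does not begin with the next edge of $\lambda$; it may be empty. Every track has this form. Let $\lambda[0,i]$ be the word read along $\lambda$ from time $0$ to time $i$, in inverse letters if $i<0$. Enlarge $\A^{\pm1}$ by a letter for each element of $H$ of length at most $\max(W,r_0)$. Define $L_H$ to be the set of words
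\[
\lambda(0)\cdot\lambda[0,i]\cdot q\cdot b,
\]
where $(\lambda,i,q)$ is a track, $|b|\le r_0$, and $\lambda(0)$ and $b$ are single letters. We check in three steps that $L_H$ is an automatic structure on $H$.

\subsection*{Step 1: $L_H$ is regular and maps onto $H$}

Fix $\lambda$, the sign of $i$, and the residue of $i$ modulo $\ell$. Then $\lambda[0,i]$ ranges over a language of the form $v^*v'$. Independently, $q$ ranges over the paths in $D$ which start at a fixed state and do not begin with a fixed edge. So $L_H$ is a finite union of concatenations of regular languages.

The word above represents the endpoint of its track, multiplied by $b$. By the Density lemma, every element of $H$ arises.

\subsection*{Step 2: Tracks fellow travel}

We show that there is a constant $K_2$ such that any two tracks satisfy
\begin{equation}\label{tracks}
d(\tau[k],\tau'[k])\le K_2\bigl(d(\tau[0],\tau'[0])+1\bigr)\qquad\text{for all }k\ge0.
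\end{equation}
This is not immediate from (F3), since marked points with nearby images in $H$ may be far apart in $G$.

For each $\lambda\in\LL$, choose a marked point $x_\lambda$ whose past projects to the part of $\lambda$ before time $0$. Since $\rho_\gamma$ is recurrent, the Shadowing lemma applies to each $x_\lambda$. Let $C$ be the largest of the resulting constants.

Fix $k$ and put $r=d(\tau[0],\tau'[0])$. After translating both tracks by a power of $c$, we may assume that $\tau=(\lambda,i,q)$ with $i\ge k$. Then $\tau$ is the projected past of $x_\lambda$ followed by a path $w$ of length at least $k$. Let $x'$ be a marked point whose past projects to $\tau'$, and choose $y$ with $d(x',y)=r$ and $\pi(y)=\tau[0]$. The Shadowing lemma gives a marked point $y'$ within $r+C$ of $x'$, with $\pi(y')=\tau[0]$ and past ending in $w$. Thus $\pi(y'[k])=\tau[k]$, and (F3) bounds the left side of \eqref{tracks} by $K(r+C+1)$.

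\subsection*{Step 3: The fellow traveller property for $L_H$}

Take two words of $L_H$ whose values are at distance at most $1$, with tracks $\tau=(\lambda,i,q)$ and $\tau'=(\lambda',i',q')$. By \eqref{tracks},
\[
d(\tau[k],\tau'[k])\le K_3=K_2(2r_0+2)\qquad\text{for all }k\geq 0.
\]
We may assume that $e=|q|-|q'|\ge0$. The main point is to bound $e$.

Let $h_j\in H$ be the vertex of $\tau$ reached after $j$ steps of $q$, so that $h_0=\lambda(i)$. For $0\le j\le e$, the vertex $h_j$ is within $K_3$ of $\lambda'(i'-e+j)$, and so within $K_3+W$ of $\alpha(i'-e+j)$. At each multiple $j$ of $\ell$ in this range, record the state of $\tau$ and the element $\alpha(i'-e+j)^{-1}h_j$. If $e$ exceeds a bound independent of the two words, then two records agree, say at $j$ and $j+k\ell$ with $k>0$. In that case $h_{j+k\ell}=c^kh_j$, and $q$ begins with $v\eta$, where $|v|=j$ and $\eta$ is a loop of length $k\ell$.

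Let $\zeta$ be the loop of length $k\ell$ that $\lambda$ traverses from time $i$. We have
\[
h_0\,\pi(\zeta v)=c^kh_0\,\pi(v)=c^kh_j=h_0\,\pi(v\eta).
\]
Hence the $m+1$ paths $\zeta^nv\,\eta^{m+1-n}$, for $0\le n\le m$, have the same length, initial state, terminal state, and value in $H$. They are distinct, because $\zeta$ and $v\eta$ begin with different edges. This contradicts the Packing corollary, so $e$ is bounded.

It follows that $d(\alpha(i),\alpha(i'))\le 2W+K_3+e$ is bounded. By the Quasigeodesic lemma, so is $|i-i'|$. The portions $\lambda(0)\lambda[0,i]$ and $\lambda'(0)\lambda'[0,i']$ of the two words both follow the axis from time $0$ at distance at most $W$, and they stop at nearly the same place. The portions $q$ and $q'$ start at nearly the same time, have nearly the same length, and are $K_3$-close when read from their ends. So the two words fellow travel, and their lengths differ by a bounded amount. This proves that $H$ is automatic.

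\subsection*{Finite generation of $N$}

By \eqref{gamma}, the endpoint of a track $(\lambda,i,q)$ lies in one of the sets $\lambda(0)\,\pi(u_t^{-1}\Gamma u_{t'})$. These endpoints are $r_0$-dense, so $H$ is a finite union of cosets of conjugates of $\pi(\Gamma)$. If finitely many cosets of subgroups cover a group, then one of the subgroups has finite index \cite{N}. Thus $\pi(\Gamma)$ has finite index in the automatic group $H$, and is finitely presented.

The group $\Gamma/(N_0\cap\Gamma)$ maps onto $\pi(\Gamma)$ with finite kernel, so it too is finitely presented. As $\Gamma$ is finitely generated, $N_0\cap\Gamma$ is generated by finitely many $\Gamma$-conjugacy classes. These classes are finite, so $N_0\cap\Gamma$ is finitely generated.

The subgroup $N_0\Gamma$ has finite index in $G$. It is therefore generated by $\Gamma$ and a finite set $S\subset N_0$, which we can enlarge to be invariant under conjugation by $\Gamma$. Then $N_0\Gamma=\langle S\rangle\Gamma$, and so $N_0=\langle S\rangle(N_0\cap\Gamma)$ is finitely generated.

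Finally, $\Gamma$ permutes a finite generating set of $N_0$, so a finite index subgroup of $\Gamma$ centralizes $N_0$. Hence $N_0\,\Cen_{N_0}$ has finite index in $G$. This establishes case (3) and completes the proof of theorem E.

\subsection*{Proof of theorem C}

Put $N=\Zen G$, which is finitely generated by theorem A. If $H=G/N$ is virtually cyclic, then $G$ and all its quotients are virtually abelian, and we are done. Otherwise, as in the proof of theorem A, every virtually central loop has an iterate representing an element of $N$.

Apply the central case of theorem F repeatedly, until no virtually central loop is left. We obtain a subgroup $Z<N$ and a sublanguage $L'\subset L$ which is an automatic structure with uniqueness on $G/Z$. For words of $L'$, the distance between values in $G$ is at most a constant times the distance in $G/Z$. Cases (1) and (2) of theorem E fail for $L'$, so the construction above produces a structure $L_H$ from it. Lift the extra letters of its alphabet to $G$.

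We claim that words of $L_H$ whose values in $H$ are at distance at most $1$ fellow travel in $G$. The words of $L'$ satisfy \eqref{ft} in $G$. So the proof of (F3) shows that any two pasts have lifts to $G$ which satisfy the same kind of estimate. Step 2 then shows that if two tracks end within $r$ of each other, their last $k$ steps have lifts staying within a distance $\kappa=\kappa(r)$ independent of $k$.

Any two lifts of a labelled path in $H$ differ by a central element, and a central element moves all points of $G$ the same distance. Consequently, if lifts of these two tracks are within $E$ at one moment, they are within $E+2\kappa$ at every moment.

Apply this first to $\lambda$ and $\lambda'$, cut off at the same arbitrarily large time. It shows that their lifts through the chosen lifts of $\lambda(0)$ and $\lambda'(0)$ remain a bounded distance apart. In the notation of step 3, $e$ and $|i-i'|$ are bounded, so the corresponding lifts of $\tau$ and $\tau'$ are close at the moment when $q$ begins. They are therefore close throughout, which proves the claim.

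Now let $C<N$, and let $L_0$ be an automatic structure on the finitely generated abelian group $N/C$. As in \cite[corollary 2.3]{NR}, consider the regular language $L_HL_0$, which maps onto $G/C$. Let $uv$ and $u'v'$ be words in it with values at distance at most $1$. By the claim and step 3, $u$ and $u'$ fellow travel in $G/C$, and their lengths differ by a bounded amount. Since $N/C$ is central, $\ov v^{\,-1}\ov{v'}$ lies in a fixed finite set, so $v$ and $v'$ fellow travel. Using centrality again, $uv$ and $u'v'$ fellow travel. Thus $G/C$ is automatic. \qed

\end{document}
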